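\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\title{Hilbert schemes, a Lax operator and the Calogero-Sutherland system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fock}{\mathcal F}
\newcommand{\lehn}{\mathfrak L}
\newcommand{\hl}{\widehat{\mathfrak L}}
\newcommand{\IM}{\mathcal{IM}}
\newcommand{\I}{\mathcal I}
\newcommand{\oI}{\overline{\mathcal I}}
\newcommand{\D}{\mathcal D}
\newcommand{\calC}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hilb}[1]{\mathrm{Hilb}^{#1}(X)}
\newcommand{\psum}{\sideset{}{'}\sum}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
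\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Costello and Grojnowski identified the cup products on the Hilbert schemes of
points of a smooth surface with the integrals of motion of a
Calogero-Sutherland Hamiltonian. We give a short proof of their theorem which
uses no Hecke algebras.

The integrals are the moments of a single Lax operator, which is polynomial in
the canonical class. One lemma about adding a point shows that they commute,
both with each other and with the Chern character operators. A cyclic vector
then forces the two algebras to coincide.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the main theorem of Costello and Grojnowski
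\cite{CG}, which describes the cohomology ring of the Hilbert scheme of points
on a surface as the centralizer of one differential operator. We begin with the
theorem and its background.

\medskip
Let $X$ be a smooth complex quasi-projective surface, with cohomology ring $H$
and canonical class $K$. By Grojnowski and Nakajima \cite{Gr,Na}, the sum
$\bigoplus_n H^*(\Hilb n)$ is the Fock space
$\fock=\bigoplus_n\fock^n=\Sym xH[x]$. Lehn \cite{Le} showed that
multiplication by a natural divisor class is a second order differential
operator $\lehn$ on $\fock$. Li, Qin and Wang \cite{LQW} found generators for
the cohomology rings, and Lehn and Sorger \cite{LS} computed the rings when
$K=0$.

The operator $\lehn$ makes sense with any even element $K'\in H$ in place of
$K$. For generic $K'$ it is a limit of Calogero-Sutherland Hamiltonians for
finitely many particles. In \cite{CG} the algebra $\IM_{K'}$ of
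\emph{integrals of motion} is defined as the centralizer of $\lehn$ and of the
energy grading among operators which are limits in the same sense. Letting $K'$
tend to $K$ gives an algebra $\IM_K$. The precise definitions are in sections
\ref{s:diff} and \ref{s:cs}.

\begin{theorem}[Costello-Grojnowski]\label{main}
The algebra $\IM_K$ is commutative and does not depend on the choices in its
definition. For every $n$, the operators it induces on $\fock^n=H^*(\Hilb n)$
are exactly the operators of cup product.
\end{theorem}

As in \cite{CG}, we prove the first assertion for every weak Frobenius algebra
$H$, and show that $\IM_K$ is a polynomial algebra on explicit generators.

\medskip
The original proof constructs a Cherednik algebra over $H$ for each number of
particles, studies its spherical subalgebra, passes to an inverse limit, and
degenerates. It then compares the result with geometry through an estimate on
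symbols of local operators and the generation theorem of \cite{LQW}. We replace
these steps by three observations.

First, $\lehn$ lifts to the module of one-forms on the Fock space, and a Lax
equation follows formally from the existence of three intertwiners. This gives
integrals of motion for all $K$ at once, so the degeneration is a substitution.
Second, an algebra which can be moved past the operators that add one point is
automatically commutative. This applies to the algebra generated by our
integrals \emph{together with} the Chern character operators. Third, the unit
class is a cyclic vector for each of the two families, by inspection of leading
terms. So they generate the same algebra, and it contains every cup product.

Systems of finitely many particles are needed only to state the theorem and to
see that there are no further integrals. The geometric input consists of the Fock
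space and two commutator formulas, all of which are also input to \cite{CG}.
The generation theorem comes out of the proof, as does the characterization of
$\IM_K$ by locality.

\medskip
Several ingredients are borrowed. For $H=\C$ our Lax operator is, up to
normalization, that of Nazarov and Sklyanin \cite{NS}, or the Dunkl operator at
infinity of Sergeev and Veselov \cite{SeV1,SeV2}. These authors prove that its
moments commute, starting from the theory in finitely many variables; theirs is
the earlier work closest to ours. Obtaining quantum integrals as matrix
elements of powers of a Lax matrix goes back to \cite{UHW,SS}. Lemma
\ref{inside} is suggested by the Yangian relation $[e_k,f_0]=\psi_k$; see
\cite{ScV}, and \cite{MMSV} for surfaces. Lemma \ref{key} builds on Lehn's
observation that adding a point and intersecting with the boundary generate the
Fock space. Proving generation by leading terms is the idea of \cite{LQW}. The
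symbol computation in section \ref{s:cent} is classical, and a version of it is
used in \cite{CG}.

Closed formulas for the Chern character operators of a projective surface have
recently been found by Li and Shi \cite{LSh} and by Mozgovoy \cite{Mo}. Those
expansions are truncated by relations such as $K^3=0$, whereas the definition
of $\IM_K$ passes through invertible values of $K$. We do not use them.

\subsection{Notation}

We work with super vector spaces over $\C$. Commutativity, brackets,
derivations and $\Sym$ obey the sign rule, and subalgebras are unital and
$\Z/2$-graded. Angle brackets denote the subalgebra generated.

Fix a \emph{weak Frobenius algebra}: a finite dimensional commutative algebra
$H$ with an even symmetric tensor $\Delta=\sum_j a_j\otimes b_j$ such that
$(h\otimes1)\Delta=(1\otimes h)\Delta$ for all $h\in H$. Put $e=\sum_j a_jb_j$.
Let $H^\times$ be the group of even units, and let $K\in H$ be even.

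Put $A=H[x,x^{-1}]$ and $\partial=x\frac{d}{dx}$, and write $a'=\partial a$. Let
$P(a)$ be the generator of $\Sym A$ corresponding to $a\in A$, and set
$$S=\Sym A,\qquad S_+=\Sym H[x],\qquad \fock=S_+/P(H)S_+ .$$
These are graded by \emph{energy}, with $P(hx^n)$ of energy $n$. We write
$P(a\partial)$ for the derivation of $S$ sending $P(b)$ to $P(ab')$. Thus
$P(\partial)$ is the energy operator.

\section{Differential operators on Fock space}\label{s:diff}

Elements of $S$ or $\fock$, acting by multiplication, are called
\emph{functions}. An operator has order $\le s$ if all its $(s+1)$-fold
commutators with functions vanish; order $\le-1$ means zero. A differential
operator is an operator of finite order.

\subsection{Leading terms}

Put $q=P(x)$. For an operator $D$ on $S$ or $\fock$ define
$$\sigma_s(D)=\tfrac1{s!}[\cdots[[D,q],q],\dots,q]\qquad(s\text{ brackets}).$$
This is a function if $D$ has order $\le s$. Whenever $\sigma_s(D)$ and
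$\sigma_t(D')$ are functions, the Leibniz rule gives
\begin{equation}\label{mult}
\sigma_{s+t}(DD')=\sigma_s(D)\,\sigma_t(D').
\end{equation}
Let $\one=\exp(q)\in\prod_n\fock^n$.

\begin{lemma}\label{cyclic}
Suppose $\calC\subseteq\End\fock$ is generated by energy preserving operators
$D_k(h)$, for $k\ge1$ and $h\in H$, with $\sigma_k(D_k(h))=P(hx^k)$. Then
$\calC\one=\fock\one$.
\end{lemma}
\begin{proof}
Let $D=D_{k_1}(h_1)\cdots D_{k_l}(h_l)$ and $s=\sum k_i$. By \eqref{mult},
$\sigma_s(D)=P(h_1x^{k_1})\cdots P(h_lx^{k_l})$, and so
$\exp(-q)D\exp(q)=\sum_{i\le s}\sigma_i(D)$. Since $\sigma_i(D)$ raises energy
by $i$,
$$D\one=\big(P(h_1x^{k_1})\cdots P(h_lx^{k_l})+\text{terms of lower energy}\big)\one .$$
Now induct on the energy.
\end{proof}

\subsection{Continuous operators}

Let $u\in H^\times$. For $r\ge0$ define an algebra homomorphism
$$\pi_r:S\to A^{\otimes r},\qquad P(a)\mapsto\sum_{i=1}^r(u^{-1}a)_i,$$
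where a subscript indicates a tensor factor. (In the notation of \cite{CG} this
is $P_r\Phi_u^{-1}$.) Let $R_r$ be $A^{\otimes r}$ with the differences
$x_i-x_l$, $i\ne l$, inverted. An \emph{$r$-particle operator} is a polynomial
in $\partial_1,\dots,\partial_r$ with coefficients in $R_r$. We write its symbol
as a polynomial in $p_1,\dots,p_r$.

\begin{definition}
$\D_u$ is the algebra of differential operators $D$ on $S$ such that, for every
$r$, there is an $r$-particle operator $D_r$ with $\pi_rD=D_r\pi_r$.
\end{definition}

\begin{lemma}\label{particles}
i) If $\pi_rf=0$ for all $r$, then $f=0$. If $\pi_rf\in H[x]^{\otimes r}$ for
all $r$, then $f\in S_+$.

ii) Let $D\in\D_u$ and $s\ge-1$. Then $D$ has order $\le s$ if and only if every
$D_r$ does. In particular $D_r$ is unique.
\end{lemma}
\begin{proof}
i) For $T\subseteq\{1,\dots,r\}$ let $\pi_T$ be $\pi_{|T|}$ placed in the
factors indexed by $T$. By inclusion-exclusion, $\sum_T(-1)^{r-|T|}\pi_T$ kills
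$\Sym^dA$ for $d<r$, and on $\Sym^rA$ it is $(u_1\cdots u_r)^{-1}$ times the
symmetrization map. So the component of $f$ of highest polynomial degree is
zero in the first case, and lies in $S_+$ in the second. Subtract it and repeat.

ii) If every $D_r$ has order $\le s$, so does $D$, by (i). Conversely, suppose
$D$ has order $\le s$, while $D_r$ has order $m>s$ and symbol $\chi(x,p)$. For
$g\in\C[x]$, commute $D$ with $P(ug)$ a total of $m$ times, evaluate on $1$ and
apply $\pi_r$. This gives $\chi(x,g'(x_1),\dots,g'(x_r))=0$. At a point with
distinct nonzero coordinates the numbers $g'(x_i)$ are arbitrary. So $\chi=0$,
a contradiction.
\end{proof}

\section{The Calogero-Sutherland system}\label{s:cs}

Given $n\in\Z$, we write $\sum'_m$ for the sum over the integers $m$ between $0$
and $n$, with the two end terms weighted by $\frac12$. For $n=0$ the sum is
zero. Thus $\sum'_m1=|n|$. Define a linear map $\ell:A\to S$ by
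\begin{equation}\label{ell}
\ell(hx^n)=n^2P(Khx^n)+|n|\psum_m\sum_jP(ha_jx^m)P(b_jx^{n-m}).
\end{equation}
The \emph{Calogero-Sutherland operator} $\lehn=\lehn_K$ is the second order
operator on $S$ with
\begin{equation}\label{L}
\lehn1=0,\qquad[\lehn,P(a)]=2P(a'\partial)+\ell(a).
\end{equation}
As $\Delta$ is symmetric, this agrees with the definition in \cite[\S3]{CG}. It
preserves energy and induces an operator on $\fock$.

\begin{proposition}\label{cts}
If $K=u-eu^{-1}$, then $\lehn\in\D_u$, and
$$\lehn_r=\sum_iu_i\partial_i^2+
\sum_{i<l}u_i^{-1}\Delta_{il}\frac{x_i+x_l}{x_i-x_l}(\partial_i-\partial_l).$$
\end{proposition}
\begin{proof}
Define $\lehn_r$ by this formula. The identity
$n\frac{x+z}{x-z}(x^n-z^n)=2|n|\sum'_mx^mz^{n-m}$ gives
$$[\lehn_r,\pi_rP(hx^n)]=2n\sum_ih_ix_i^n\partial_i+n^2\sum_ih_ix_i^n
+|n|\psum_m\sum_{i\ne l}(u^{-2}h)_i\Delta_{il}x_i^mx_l^{n-m}.$$
The first term corresponds under $\pi_r$ to $2nP(hx^n\partial)$. The last is the
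image of the double sum term in \eqref{ell}, less the contribution
$n^2\sum_i(eu^{-2}h)_ix_i^n$ of $i=l$. As $1-eu^{-2}=u^{-1}K$, the last two terms
add up to $\pi_r\ell(hx^n)$. Since also $\lehn_r1=0$, we get
$\pi_r\lehn=\lehn_r\pi_r$.
\end{proof}

\begin{definition}
Let $K=u-eu^{-1}$, and choose an algebra $\D$ with
$\langle S,\lehn\rangle\subseteq\D\subseteq\D_u$. Then $\IM_K$ is the
centralizer of $\lehn$ and $P(\partial)$ in $\D$.
\end{definition}

The algebra of continuous operators in \cite{CG} is one such choice. It is cut
out of $\D_u$ by bounding the increase in polynomial degree and restricting the
poles of the $D_r$. We treat all choices of $\D$, so the exact form of these
restrictions plays no part.

For general $K$, choose a \emph{degeneration direction}: a family
$u_\lambda\in H^\times$, for small $\lambda\ne0$, such that
$K_\lambda=u_\lambda-eu_\lambda^{-1}$ tends to $K$ as $\lambda\to0$. If $e$ is
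nilpotent, as it is for a surface, one can take $K_\lambda=K+\lambda$ and
$u_\lambda=\frac12K_\lambda\big(1+(1+4eK_\lambda^{-2})^{1/2}\big)$. Then set
$$\IM_K=\lim_{\lambda\to0}\IM_{K_\lambda}.$$
The limit is taken order by order. That is, it consists of the operators on $S$
which are limits of families $D_\lambda\in\IM_{K_\lambda}$ of bounded order,
where convergence means convergence of matrix coefficients in a monomial basis.

In the next section we write down operators $I_k(h)$ on $S$, for $k\ge0$, which
are linear in $h\in H$ and polynomial in $K$. Let $\I_K$ be the algebra they
generate. The following theorem is proved in section \ref{s:loc}.

\begin{theorem}\label{algebraic}
i) $\I_K$ is commutative, and $P(hx^k)\mapsto I_k(h)$ defines an isomorphism
$Q_K:S_+\to\I_K$. It carries the filtration by energy to the filtration by
order.

ii) If $K=u-eu^{-1}$, then $\IM_K=\I_K$ for all choices of $u$ and $\D$.

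iii) For any $K$ and any degeneration direction,
$\lim_{\lambda\to0}\IM_{K_\lambda}=\I_K$.
\end{theorem}

\section{The Lax operator}\label{s:lax}

\subsection{Three intertwiners}

Let $M=A\otimes S$, a commutative algebra containing $A$ and $S$. Define
\begin{align*}
\iota&:S\to M, &&\text{the inclusion},\\
\tau&:M\to S, &&\text{the $S$-linear map with }\tau(a)=P(a),\\
\nabla&:S\to M, &&\text{the derivation with }\nabla P(a)=a'.
\end{align*}
One may think of $M$ as the one-forms on $\operatorname{Spec}S$, and of $\nabla$
as a rescaled exterior derivative. Note that $\tau a\nabla=P(a\partial)$.

Put $\Pi=\sum_ja_j\,\iota\tau\,b_j$. This is an $H\otimes S$-linear operator on
$M$, so it acts on $Hx^n\otimes S$ as multiplication by
$\phi_n=x^{-n}\Pi(x^n)$. Define
$$c_n=n^2K+2\psum_m|n-m|\,\phi_m\in M .$$
Then $c_0=0$ and $c_{\pm1}=K+\phi_0$. Comparing the coefficients of each
$\phi_m$ gives
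\begin{equation}\label{second}
c_{n+1}-2c_n+c_{n-1}=2(K+\phi_n)\qquad(n\in\Z).
\end{equation}
We also have
\begin{equation}\label{cn}
\tau(hx^nc_n)=\ell(hx^n),\qquad\nabla\ell(hx^n)=n\,hx^nc_n .
\end{equation}
Indeed, $x^nc_n=n^2Kx^n+2\sum'_m|m|\sum_ja_jx^mP(b_jx^{n-m})$, and the terms $m$
and $n-m$ of \eqref{ell} are equal. The two identities now follow from
$|m|+|n-m|=|n|$ and $|n|m=n|m|$ respectively.

Lift $\lehn$ to an $H$-linear operator on $M$ by
$$\hl(hx^nf)=hx^n\big(\lehn f+2n\nabla f+c_nf\big),\qquad f\in S .$$

\begin{lemma}\label{inter}
$\hl\iota=\iota\lehn$, $\ \tau\hl=\lehn\tau$, and $\ \hl\nabla=\nabla\lehn$.
\end{lemma}
\begin{proof}
The first identity is the case $n=0$ of the definition. The second is \eqref{L}
combined with \eqref{cn}.

For the third, fix $a\in A$. Let $v$ be the derivation of $M$ equal to
$a'\partial$ on $A$ and to $P(a'\partial)$ on $S$. The definition of $\hl$ and
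\eqref{L} give
$$\hl(af)=a\lehn f+2a'\nabla f+\hl(a)f,\qquad[\hl,P(a)]=2v+\ell(a).$$
Therefore $T=\hl\nabla-\nabla\lehn$ satisfies
$$T(P(a)f)=P(a)Tf+\big(\hl(a')-\nabla\ell(a)\big)f
+2\big(a''\nabla+v\nabla-\nabla v\big)f .$$
The second term vanishes by \eqref{cn}. The operator in the third is a
derivation $S\to M$ which sends $P(b)$ to $a''b'+a'b''-(a'b')'=0$. So $T$ is
$S$-linear, and $T1=0$.
\end{proof}

\subsection{The Lax equation}

Define the \emph{Lax operator} $y$ on $M$ by $[\hl,x]=2yx$. Explicitly,
\begin{equation}\label{y}
y(hx^nf)=hx^n\big(\nabla f+\tfrac12(c_n-c_{n-1})f\big).
\end{equation}
It is $H$-linear and preserves total energy. From \eqref{y} and \eqref{second},
\begin{equation}\label{rel}
[y,P(a)]=a',\qquad x^{-1}yx=y+K+\Pi,\qquad y\iota=\nabla-\tfrac12(K+\Pi)\iota .
\end{equation}

\begin{proposition}\label{lax}
$[\hl,y]=0$.
\end{proposition}
\begin{proof}
By lemma \ref{inter}, $\hl$ commutes with $\Pi$. Put $Z=[\hl,y]$. Then
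$$x^{-1}Zx=[\hl+2x^{-1}yx,\ x^{-1}yx]=[\hl,\ y+K+\Pi]=Z,$$
so $Z$ is $A$-linear. The formula for $y\iota$ and lemma \ref{inter} give
$\hl y\iota=y\iota\lehn$, that is, $Z\iota=0$. Since $S$ generates $M$ over $A$,
we have $Z=0$.
\end{proof}

\subsection{Integrals of motion}

Let $W=H[w]$, with $w$ even. Define operators on $S$ by
$$I_k(h)=\tau\,hy^k\,\iota,\qquad E(hw^k)=\tau\,hy^kx\,\iota,$$
and extend $E$ linearly to $W$. Thus $I_0(h)=P(h)$ and $E(h)=P(hx)$. Lemma
\ref{inter} and proposition \ref{lax} give
\begin{equation}\label{adL}
[\lehn,I_k(h)]=0,\qquad[\lehn,E(g)]=2E(wg)\quad(g\in W).
\end{equation}
The $I_k(h)$ preserve energy. For $f\in S$ the commutator $[y,f]$ is
multiplication by $\nabla f$; in particular $[y,q]=x$. Hence $I_k(h)$ and
$E(hw^k)$ have order $\le k$, and
\begin{equation}\label{lead}
\sigma_k(I_k(h))=P(hx^k),\qquad\sigma_k(E(hw^k))=P(hx^{k+1}).
\end{equation}

By \eqref{y}, $y$ preserves $H[x]\otimes S_+$ and commutes with $P(H)$. So all
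these operators act on $\fock$, where $I_1(h)$ becomes $P(h\partial)$. We write
$\oI_K$ for the image of $\I_K$ in $\End\fock$.

Substituting the definition of $\Pi$ shows the following. If $Y$ is a product of
copies of $y$, copies of $\Pi$ and elements of $H$, in which $y$ occurs $k$
times, then
\begin{equation}\label{words}
\tau Y\iota\in\langle I_i(h)\mid i\le k,\ h\in H\rangle .
\end{equation}

\begin{lemma}\label{inside}
$\I_K\subseteq\langle S,\lehn\rangle$.
\end{lemma}
\begin{proof}
By \eqref{adL}, $E(W)\subseteq\langle S,\lehn\rangle$. By \eqref{rel},
$$[P(x^{-1}),E(hw^{k+1})]=\sum_{i+l=k}\tau\,hy^ix^{-1}y^lx\,\iota
=\sum_{i+l=k}\tau\,hy^i(y+K+\Pi)^l\,\iota .$$
By \eqref{words} this is $(k+1)I_k(h)$ plus a polynomial in the $I_i$ with
$i<k$. Induct on $k$.
\end{proof}

\section{Locality and the centralizer}\label{s:loc}

\subsection{Branching}

Let $V$ be $S$ or $\fock$, and define $\bE:W\otimes V\to V$ by
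$\bE(g\otimes f)=E(g)f$. The following condition is a variant of the locality of
\cite{CG}; see remark \ref{locality}.

\begin{definition}
An algebra $\calC\subseteq\End V$ \emph{branches} if for each $C\in\calC$ there
is an element $\tilde C\in W\otimes\calC$ with $C\bE=\bE\tilde C$. Here $W$ acts
on itself by multiplication.
\end{definition}

It is enough to check this on generators. In particular, two branching algebras
generate a branching algebra.

\begin{lemma}\label{key}
Suppose $\calC$ branches, and let $N\subseteq V$ be the common kernel of all
commutators of elements of $\calC$. Then $P(hx^n)N\subseteq N$ for all $h\in H$
and $n>0$.
\end{lemma}
\begin{proof}
We have $[C_1,C_2]\bE=\bE[\tilde C_1,\tilde C_2]$. As $W$ is commutative,
$[\tilde C_1,\tilde C_2]$ lies in $W\otimes[\calC,\calC]$, and so kills
$W\otimes N$. Thus $N$ is stable under $E(W)$. Finally $E(h)=P(hx)$, and
$E(w)=\frac12[\lehn,q]$ satisfies $[E(w),P(hx^n)]=nP(hx^{n+1})$.
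\end{proof}

\begin{lemma}\label{Ibranch}
$\I_K$ branches, and hence so does $\oI_K$.
\end{lemma}
\begin{proof}
The middle relation of \eqref{rel} gives
$$xy^{l+1}\iota=(y-K)\,xy^l\iota-\sum_ja_jx\,\iota\,I_l(b_j).$$
By induction on $l$, there is therefore an even element
$\sum_\nu\alpha_\nu\otimes J_\nu$ of $W\otimes\I_K$ such that
$$\sum_{i+l=k-1}y^ixy^l\iota=\sum_\nu\alpha_\nu(y)\,x\,\iota\,J_\nu .$$
For $g\in H$ we have $[y,P(gx)]=gx$, and so
$$[I_k(h),E(g)]=\sum_{i+l=k-1}\tau\,hg\,y^ixy^l\iota=\sum_\nu E(hg\alpha_\nu)J_\nu .$$
Applying $\ad\lehn$ repeatedly, we see from \eqref{adL} that the outer terms are
equal for all $g\in W$. So for $C=I_k(h)$ we may take
$\tilde C=1\otimes C+\sum_\nu h\alpha_\nu\otimes J_\nu$.
\end{proof}

\begin{proof}[Proof of theorem \ref{algebraic}(i)]
Let $N$ be the common kernel of the commutators in $\I_K$. The $I_k(h)$ preserve
$\Sym H\subseteq S$ and commute with $P(H)$, so they act on $\Sym H$ by
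multiplications. Hence $\Sym H\subseteq N$. By the two lemmas, $N$ is stable
under $P(hx^n)$ for $n>0$.

The involution $x\mapsto x^{-1}$ of $S$ and $M$ commutes with $\iota$, $\tau$
and $\hl$. It therefore conjugates $y=\frac12(\hl-x\hl x^{-1})$ into
$-x^{-1}yx=-(y+K+\Pi)$. By \eqref{words} it preserves $\I_K$, and hence $N$. So
$N$ is also stable under $P(hx^n)$ for $n<0$, and $N=S$.

Thus $\I_K$ is commutative, and $Q_K$ is a well defined surjection. If $f\in S_+$
has energy $s$, then $Q_K(f)$ has order $\le s$, and by \eqref{mult} and
\eqref{lead}
\begin{equation}\label{section}
\sigma_s(Q_K(f))=f .
\end{equation}
So for any nonzero $f\in S_+$, the order of $Q_K(f)$ is exactly the highest
energy occurring in $f$. The remaining assertions follow.
\end{proof}

\begin{proposition}\label{maximal}
Let $\calC\subseteq\End\fock$ be a branching algebra of energy preserving
operators. If $\calC\one\subseteq\fock\one$, then $\calC\subseteq\oI_K$. If
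$\calC\one=\fock\one$, then $\calC=\oI_K$.
\end{proposition}
\begin{proof}
The algebra $\calC'=\langle\calC,\oI_K\rangle$ branches. Its commutators kill
the line $\fock^0$, so it is commutative by lemma \ref{key}. By lemma
\ref{cyclic} and \eqref{lead}, $\oI_K\one=\fock\one$. An element of $\calC'$
which kills $\one$ therefore kills $\fock\one$; taking components of lowest
energy, we see that it is zero. So $D\mapsto D\one$ is injective on $\calC'$,
and both claims follow.
\end{proof}

\subsection{The centralizer and its limit}\label{s:cent}

\begin{proof}[Proof of theorem \ref{algebraic}(ii)]
By lemma \ref{inside} and \eqref{adL}, $\I_K\subseteq\IM_K$. Conversely, let
$D\in\D_u$ have order $\le s$ and commute with $\lehn$. We show that $D\in\I_K$
by induction on $s$, starting from $s=-1$.

Let $\chi_r$ be the symbol of $D_r$ in degree $s$. By lemma \ref{particles}(ii),
$[\lehn_r,D_r]=0$. In degree $s+1$ this says that
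$\sum_iu_ip_i\,\partial_i\chi_r=0$. Expand the coefficients of $\chi_r$ in
$H^{\otimes r}\otimes\C((x_1))\cdots((x_r))$, and write
$\chi_r=\sum_{\mu\in\Z^r}\gamma_\mu(p)x^\mu$. Then
$$\Big(\sum_i\mu_iu_ip_i\Big)\gamma_\mu(p)=0 .$$
If $\mu\ne0$ the linear form has an invertible coefficient, so it is not a zero
divisor. Hence $\chi_r=\gamma_0(p)$ is independent of $x$.

The function $f=\sigma_s(D)$ satisfies
$$\pi_rf=\chi_r(u_1^{-1}x_1,\dots,u_r^{-1}x_r).$$
So $f$ determines every $\chi_r$, and by lemma \ref{particles}(i) it is an
element of $S_+$ of energy $s$. Now apply the same reasoning to $D-Q_K(f)$,
which is killed by $\sigma_s$ according to \eqref{section}. All its symbols in
degree $s$ vanish, so it has order $\le s-1$ by lemma \ref{particles}(ii).
\end{proof}

\begin{proof}[Proof of theorem \ref{algebraic}(iii)]
By (ii), $\IM_{K_\lambda}=\I_{K_\lambda}$. The map $Q_K$ is polynomial in $K$
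and linear over $\Sym H$, and each energy space of $S_+$ is free of finite rank
over $\Sym H$. So if $f_\lambda\to f$ in one energy space, then
$Q_{K_\lambda}(f_\lambda)\to Q_K(f)$. Taking $f_\lambda$ constant shows that the
limit contains $\I_K$.

Conversely, let $D_\lambda\in\I_{K_\lambda}$ have order $\le s$ and tend to $D$.
Then $f_\lambda=\sigma_s(D_\lambda)(1)$ tends to $f=\sigma_s(D)(1)$. By (i) and
\eqref{section}, $f_\lambda\in S_+$ has energy $s$, and
$D_\lambda-Q_{K_\lambda}(f_\lambda)$ has order $\le s-1$. This family tends to
$D-Q_K(f)$, which lies in $\I_K$ by induction on $s$.
\end{proof}

\section{Hilbert schemes of points on surfaces}\label{s:hilb}

Let $X$ be a smooth quasi-projective surface, $H=H^*(X,\C)$ and
$K=c_1(T_X^*)$. We take $\Delta$ to be \emph{minus} the class of the diagonal.
Then $e=-c_2(X)$, and $K=u-eu^{-1}$ is the equation for a Chern root of $T^*_X$.

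For $n\ge1$ and $h\in H$, let $\fq_n(h)$ be Nakajima's operator on
$\bigoplus_mH^*(\Hilb m)$, which adds length $n$ at one point of a cycle dual to
$h$. Let $\Xi_n\subseteq\Hilb n\times X$ be the universal subscheme. For
homogeneous $h$, let $G_k(h,n)$ be the component of degree $2k+\deg h$ of the
push-forward of $\mathrm{ch}(\mathcal O_{\Xi_n})\,\mathrm{td}(X)\,h$ to
$\Hilb n$. The \emph{Chern character operator} $\fG_k(h)$ acts on $H^*(\Hilb n)$
as cup product with $G_k(h,n)$. Put $\fd=\fG_1(1)$. We use three known results.

\begin{theorem}[Grojnowski \cite{Gr}, Nakajima \cite{Na}]\label{GN}
There is an isomorphism $\fock\cong\bigoplus_nH^*(\Hilb n)$ under which
$P(hx^n)$ acts as $(-1)^{n-1}\fq_n(h)$, and $q^n/n!$ is the unit of
$H^*(\Hilb n)$.
\end{theorem}

\begin{theorem}[Lehn {\cite[Theorem 3.10]{Le}}]\label{Lehn}
For $n\ge1$,
$$[\fd,\fq_n(h)]=nL_n(h)+\tbinom n2\fq_n(Kh),$$
where the Virasoro operator $L_n(h)$ is determined by
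$$[L_n(h),\fq_m(g)]=-m\,\fq_{n+m}(hg),\qquad
L_n(h)1=-\tfrac12\sum_{0<m<n}\sum_j\fq_m(ha_j)\fq_{n-m}(b_j)1 .$$
\end{theorem}

Inserting the signs of theorem \ref{GN} and comparing with \eqref{L}, we obtain
\begin{equation}\label{d}
2\fd=\lehn-P(K\partial)\quad\text{on }\fock .
\end{equation}

\begin{theorem}[Lehn {\cite[Theorem 4.2]{Le}}, Li-Qin-Wang
{\cite[Lemma 5.8]{LQW}}]\label{chern}
For $g,h\in H$,
$$[\fG_k(h),\fq_1(g)]=\tfrac1{k!}(\ad\fd)^k\,\fq_1(hg).$$
\end{theorem}

These results are often stated for projective $X$. For theorems \ref{GN} and
\ref{Lehn} in the quasi-projective case, see \cite[\S\S2--4]{NW}. The standard
proof of theorem \ref{chern} does not use compactness, as we briefly recall. Let
$\varphi$, $\psi$, $\rho$ be the maps from the nested Hilbert scheme to
$\Hilb n$, $\Hilb{n+1}$ and $X$. Then $\psi$ is proper and
$\fq_1(g)f=\psi_*(\rho^*g\cdot\varphi^*f)$. The structure sheaves of the two
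universal subschemes differ by a line bundle on the graph of $\rho$, with first
Chern class $\xi$, say. Riemann-Roch with supports gives
$\psi^*G_k(h,n+1)-\varphi^*G_k(h,n)=\xi^k\rho^*h/k!$. By the projection formula,
both sides of the theorem send $f$ to
$\psi_*(\xi^k\rho^*(hg)\,\varphi^*f)/k!$.

\section{The Lax operator and Hilbert schemes}

Let $\G\subseteq\End\fock$ be the algebra generated by the Chern character
operators.

\begin{theorem}\label{geometric}
$\G=\oI_K$, and the image of this algebra in $\End\fock^n$ is the algebra of all
cup product operators on $H^*(\Hilb n)$.
\end{theorem}
\begin{proof}
On $\fock$ the operator $P(h\partial)=I_1(h)$ commutes with $\lehn$. So by
\eqref{adL} the relation
\begin{equation}\label{adP}
[P(h\partial),E(g)]=E(hg),
\end{equation}
which is clear for $g\in H$, holds for all $g\in W$. Then \eqref{d} gives
$[\fd,E(g)]=E((w-K/2)g)$, and theorem \ref{chern} becomes
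$$[\fG_k(h),E(g)]=\tfrac1{k!}E\big(h(w-K/2)^kg\big)$$
for $g\in H$. Cup products commute, so applying $\ad\fd$ extends this to all
$g\in W$. Hence $\G$ branches.

Taking $g=1$ and using \eqref{lead}, we find
$\sigma_{k+1}(\fG_k(h))=P(hx^{k+1})/(k+1)!$. So $\G\one=\fock\one$ by lemma
\ref{cyclic}, and $\G=\oI_K$ by proposition \ref{maximal}.

Each element of $\G$ acts on $\fock^n$ as cup product with its value on the unit
$q^n/n!$. Taking components of energy $n$ in $\G\one=\fock\one$ shows that every
class is such a value.
\end{proof}

Theorems \ref{algebraic} and \ref{geometric} together prove theorem \ref{main}.

\begin{remark}\label{locality}
The other characterization of $\IM_K$ in \cite{CG} also follows, for any $H$ and
$K$. Let $B=\langle\lehn,P(h\partial)\mid h\in H\rangle\subseteq\End\fock$. An
algebra $\calC$ of differential operators on $\fock$ is called \emph{local} if
$[B,\calC]=0$ and $[\calC,\fock]\subseteq\langle\fock,B\rangle\calC$. We claim
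that $\oI_K$ is the largest local algebra.

It is local by lemma \ref{Ibranch}, because
$\fock\subseteq\langle E(W)\rangle\subseteq\langle\fock,B\rangle$. Conversely,
let $\calC$ be local and $C\in\calC$. By \eqref{adL} and \eqref{adP}, $B$
branches and the part of $\langle\fock,B\rangle$ which raises energy by one is
$E(W)B$. So $Cq=\sum_\nu E(\alpha_\nu)C_\nu$ with $C_\nu\in B\calC$. Commuting
this identity with $\lehn$ and the $P(h\partial)$ gives
$C\bE=\bE\sum_\nu\alpha_\nu\otimes C_\nu$. Thus $B\calC$ branches. It consists
of energy preserving differential operators, so it sends $\one$ into
$\fock\one$, and proposition \ref{maximal} gives $\calC\subseteq\oI_K$.
\end{remark}

\begin{thebibliography}{MMSV}

\bibitem[CG]{CG} K. Costello and I. Grojnowski, \emph{Hilbert schemes, Hecke
algebras and the Calogero-Sutherland system}, arXiv:math/0310189.

\bibitem[Gr]{Gr} I. Grojnowski, \emph{Instantons and affine algebras I: the
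Hilbert scheme and vertex operators}, Math. Res. Lett. 3 (1996), 275--291.

\bibitem[Le]{Le} M. Lehn, \emph{Chern classes of tautological sheaves on Hilbert
schemes of points on surfaces}, Invent. Math. 136 (1999), 157--207.

\bibitem[LS]{LS} M. Lehn and C. Sorger, \emph{The cup product of Hilbert schemes
for K3 surfaces}, Invent. Math. 152 (2003), 305--329.

\bibitem[LQW]{LQW} W.-P. Li, Z. Qin and W. Wang, \emph{Vertex algebras and the
cohomology ring structure of Hilbert schemes of points on surfaces}, Math. Ann.
324 (2002), 105--133.

\bibitem[LSh]{LSh} W.-P. Li and Z. Shi, \emph{The canonical class and Chern
character operators on Hilbert schemes of points}, arXiv:2610.14491.

\bibitem[MMSV]{MMSV} A. Mellit, A. Minets, O. Schiffmann and E. Vasserot,
\emph{Coherent sheaves on surfaces, COHAs and deformed $W_{1+\infty}$-algebras},
arXiv:2311.13415.

\bibitem[Mo]{Mo} S. Mozgovoy, \emph{Integrals over Hilbert schemes and multiple
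$q$-zeta values}, arXiv:2611.16768.

\bibitem[Na]{Na} H. Nakajima, \emph{Heisenberg algebra and Hilbert schemes of
points on projective surfaces}, Ann. of Math. 145 (1997), 379--388.

\bibitem[NS]{NS} M. Nazarov and E. Sklyanin, \emph{Integrable hierarchy of the
quantum Benjamin-Ono equation}, SIGMA 9 (2013), 078.

\bibitem[NW]{NW} M. Nieper-Wi{\ss}kirchen, \emph{Twisted cohomology of the
Hilbert schemes of points on surfaces}, arXiv:0708.1437.

\bibitem[ScV]{ScV} O. Schiffmann and E. Vasserot, \emph{Cherednik algebras,
W-algebras and the equivariant cohomology of the moduli space of instantons on
$\mathbb A^2$}, Publ. Math. IH\'ES 118 (2013), 213--342.

\bibitem[SeV1]{SeV1} A. N. Sergeev and A. P. Veselov, \emph{Dunkl operators at
infinity and Calogero-Moser systems}, arXiv:1311.0853.

\bibitem[SeV2]{SeV2} A. N. Sergeev and A. P. Veselov, \emph{Jack-Laurent
symmetric functions}, arXiv:1310.2462.

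\bibitem[SS]{SS} B. S. Shastry and B. Sutherland, \emph{Super Lax pairs and
infinite symmetries in the $1/r^2$ system}, Phys. Rev. Lett. 70 (1993),
4029--4033.

\bibitem[UHW]{UHW} H. Ujino, K. Hikami and M. Wadati, \emph{Integrability of the
quantum Calogero-Moser model}, J. Phys. Soc. Japan 61 (1992), 3425--3427.

\end{thebibliography}

\end{document}
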